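\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\rec}{Rec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[The Ellis remainder beyond finite trees]{Equicontinuity and the Ellis remainder beyond finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

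\begin{abstract}
Acosta and Fern\'andez-Bret\'on gave eight conditions equivalent to the equicontinuity of a map $f$ of a finite tree $X$, among them the continuity of a single element of the Ellis remainder $E(X,f)^*$. We describe the maps with this last property on every local dendrite, and so on all dendrites and all finite graphs. The range of a continuous element of $E(X,f)^*$ is the union of the minimal sets, $f$ acts on it as an equicontinuous homeomorphism, and $f$ is equicontinuous precisely when this range is $\bigcap_m f^m[X]$. We then find the exact scope of their theorem among Peano continua $X$. One continuous element of the remainder always forces all of them to be continuous if and only if $X$ is a finite graph; it always forces equicontinuity if and only if $X$ is a finite tree; and $\per(f)=\bigcap_m f^m[X]$ always forces equicontinuity if and only if $X$ is completely regular. This settles three of their problems.
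\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact metric space and let $f\colon X\longrightarrow X$ be a map, that is, a continuous function. The subject of this paper is the relation between the equicontinuity of the iterates of $f$ and the continuity of their pointwise limits.

\begin{definition}\hfill
\begin{enumerate}
\item We call $f$ {\bf equicontinuous} when the family $\{f^n\mid n\in\N\}$ is equicontinuous.
\item The closure of this family in $X^X$ is the {\bf Ellis semigroup} $E(X,f)$, and $E(X,f)^*=\bigcap_n\overline{\{f^k\mid k\geq n\}}$ is the {\bf Ellis remainder}. The elements of the remainder are the pointwise limits $f^u=u\text{-}\lim_n f^n$ along nonprincipal ultrafilters $u$ on $\N$.
\item The sets of fixed, periodic and recurrent points are $\fix(f)$, $\per(f)$ and $\rec(f)$, and $\omega(x,f)$ is the $\omega$-limit set of $x$. We write $\Min(f)$ for the union of all minimal sets, and $X_\infty=\bigcap_m f^m[X]$.
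\item An arc $A$ is {\bf $f$-expanding} if $A\subsetneq f^n[A]$ for some $n\in\N$.
\end{enumerate}
\end{definition}

\begin{definition}
A {\bf Peano continuum} is a locally connected continuum. It is a {\bf dendrite} if it contains no simple closed curve, and a {\bf local dendrite} if it contains only finitely many (equivalently, if each point has a dendrite as a neighbourhood). A continuum is {\bf regular} if it has a basis of open sets with finite boundaries, and {\bf completely regular} if all its nondegenerate subcontinua have nonempty interior.
\end{definition}

Our starting point is the following theorem, whose labels we keep throughout.

\begin{theorem}[Acosta and Fern\'andez-Bret\'on {\cite[Theorem~1.8]{AF}}]\label{thm:AF}
For a map $f$ of a finite tree $X$, these conditions are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $f$ is equicontinuous;
\item[\emph{(b)}] some $f^n$ is the identity on $X_\infty$;
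\item[\emph{(c)}] $\fix(f^n)=X_\infty$ for some $n$;
\item[\emph{(d)}] $\per(f)=X_\infty$;
\item[\emph{(e)}] no arc is $f$-expanding;
\item[\emph{(f)}] all the sets $\fix(f^n)$ are connected;
\item[\emph{(g)}] $\per(f)$ is connected;
\item[\emph{(h)}] all elements of $E(X,f)^*$ are continuous;
\item[\emph{(i)}] at least one element of $E(X,f)^*$ is continuous.
\end{enumerate}
\end{theorem}

The equivalence of (h) and (i) says that continuous and discontinuous functions never coexist in the remainder. This dichotomy was discovered for arcs by Szuca \cite{Sz}, and the case of $k$-ods was studied by Vidal-Escobar and Garc\'ia-Ferreira \cite{VG}. It fails for some countable compact spaces \cite{GRU}. To our knowledge it has been neither proved nor refuted for finite graphs or for dendrites.

More is known about equicontinuity itself. Mai \cite{Mai} showed that on a finite graph it is equivalent to $\rec(f)=X_\infty$. Extending work of Sun et al.\ \cite{Sun1,Sun2}, Camargo, Rinc\'on and Uzc\'ategui \cite{CRU} showed that a map of a dendrite is equicontinuous if and only if $\overline{\per(f)}=X_\infty$ and $x\mapsto\omega(x,f)$ is continuous. Local dendrites with countably many endpoints are considered in \cite{HHR}. These criteria do not involve condition (i), which on dendrites is strictly weaker than (a) \cite[Section~4]{AF}.

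We determine what (i) means on an arbitrary local dendrite, with no restriction on endpoints or branching points.

\begin{mainthm}\label{main}
Let $X$ be a local dendrite and let $f\colon X\longrightarrow X$ be a map.
\begin{enumerate}
\item[\emph{(1)}] Condition \emph{(i)} holds if and only if $\Min(f)$ is a continuum, $f\res\Min(f)$ is an equicontinuous homeomorphism, and there is a retraction of $X$ onto $\Min(f)$ that commutes with $f$. In that case, an element of $E(X,f)^*$ is continuous if and only if its range is $\Min(f)$.
\item[\emph{(2)}] Condition \emph{(h)} holds if and only if \emph{(i)} holds and $\Min(f)$ contains every $\omega$-limit set.
\item[\emph{(3)}] The map $f$ is equicontinuous if and only if some element of $E(X,f)^*$ is continuous and has range $X_\infty$.
\item[\emph{(4)}] If $X$ is a finite graph, then \emph{(h)} and \emph{(i)} are equivalent.
\end{enumerate}
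\end{mainthm}

Our second theorem shows that clause (4) is best possible. It also identifies, for each of the conditions (b)--(i), all the Peano continua on which that condition guarantees equicontinuity.

\begin{theorem}\label{scope}
Let $X$ be a nondegenerate Peano continuum.
\begin{enumerate}
\item[\emph{(1)}] Condition \emph{(i)} implies \emph{(h)} for all maps of $X$ if and only if $X$ is a finite graph.
\item[\emph{(2)}] Any given one of \emph{(e)--(i)} implies \emph{(a)} for all maps of $X$ if and only if $X$ is a finite tree.
\item[\emph{(3)}] Any given one of \emph{(b)--(d)} implies \emph{(a)} for all maps of $X$ if and only if $X$ is completely regular. The same is true of the condition that $f\res X_\infty$ be equicontinuous.
\end{enumerate}
\end{theorem}

\begin{remark}
These results bear on several questions from the literature.
\begin{enumerate}
\item A dendrite with finitely many branching points is completely regular. So Theorem~\ref{scope}(3) shows that the counterexample sought in \cite[Problem~4.7]{AF} does not exist. It also gives the largest class of dendrites with the property requested in \cite[Problem~4.8]{AF}.
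\item Corollary~\ref{cor:graphs} lists the equivalences of Theorem~\ref{thm:AF} that survive on any given finite graph. This solves \cite[Problem~4.5]{AF}.
\item Example~\ref{ex:drift} also answers the question with which Marzougui and Naghmouchi end \cite{MN}; see Remark~\ref{rem:MN}.
\end{enumerate}
\end{remark}

Section~2 contains two sufficient conditions for equicontinuity. In Section~3 we show that a continuous element of the remainder brings about the first of them on its range, and we deduce the Main Theorem. Section~4 has the constructions that complete the proof of Theorem~\ref{scope}. Theorem~\ref{thm:AF} is used only for the ``if'' part of Theorem~\ref{scope}(2).

\section{Equicontinuity and recurrent points}

\subsection{Standard facts and a first lemma}

An {\em inner point} of an arc is a point other than its two ends. In a dendrite, $xy$ is the arc from $x$ to $y$. We use the following classical facts of continuum theory; see \cite[\S\S50, 51, 53]{Ku} and \cite[Chapters~8--10]{Na}.

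\begin{enumerate}
\item[(T1)] In a Peano continuum, the components of an open set are open and arcwise connected, and sufficiently close points are joined by arcs of uniformly small diameter. Every point has arbitrarily small neighbourhoods that are Peano continua.
\item[(T2)] Local dendrites and completely regular continua are regular, and regular continua are Peano continua. Being regular, and being a local dendrite, pass to subcontinua.
\item[(T3)] Dendrites are absolute retracts and have the fixed point property. If a local dendrite $Y$ is not a dendrite, there is a least subcontinuum $G$ containing all its simple closed curves. This $G$ is a finite graph, each component of $Y\setminus G$ has exactly one boundary point, and $Y/G$ is a dendrite (possibly a point).
\item[(T4)] A continuum in which every point has a finite tree as a neighbourhood is a finite graph.
\end{enumerate}

For any map $f$ of a compact metric space $(X,d)$ we have $f[X_\infty]=X_\infty$, and each neighbourhood of $X_\infty$ contains $f^m[X]$ for large $m$. Every $\omega$-limit set is mapped onto itself and contains a minimal set, and $\rec(f^n)=\rec(f)$ for all $n$. Put
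$$
d^*(x,y)=\sup_{n\geq0}d(f^n(x),f^n(y)).
$$
Then $f$ does not increase $d^*$. A nonexpanding surjection of a compact metric space is an isometry, and an isometry of such a space into itself is onto. This gives one more well-known fact.

\begin{enumerate}
\item[(E)] If $Y$ is closed, $f[Y]=Y$ and $f\res Y$ is equicontinuous, then $d^*$ is a compatible metric on $Y$, every element of $E(X,f)$ restricts to a $d^*$-isometry of $Y$ onto itself, and $Y\subseteq\Min(f)$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
Let $f$ be a homeomorphism of a regular continuum $Y$. If every inner point of every arc in $Y$ is periodic, then $f$ is equicontinuous.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Cover $Y$ by finitely many open sets of diameter $<\varepsilon$ with finite boundaries. The union $F_0$ of these boundaries meets every connected set of diameter $>\varepsilon$. Let $F$ be the union of the orbits of the periodic points in $F_0$. Then $F$ is finite, $f^{-1}[F]=F$, and every arc of diameter $>\varepsilon$ has an inner point in $F$.

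By (T1), two sufficiently close points lie in an arc $A$ that contains at most one point of $F$. Each $f^n[A]$ is again such an arc, so $\diam f^n[A]\leq2\varepsilon$.
\end{proof}

\subsection{Recurrent points in arcs}

Maps all of whose points are recurrent have been described on graphs by Mai \cite{Mai2}, and on dendrites by Naghmouchi \cite{Nag} and Blokh \cite{Bl}. The next two statements are variants of their results (compare also \cite[Section~4]{CRU}). We give proofs because we will not know in advance that every point is recurrent.

\begin{lemma}\label{lem:homeo}
Let $f$ be a homeomorphism of a local dendrite $Y$. If every arc in $Y$ contains a recurrent point, then $f$ is equicontinuous.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a simple closed curve and $f$ has no periodic points. By Poincar\'e's classification \cite[Section~11.2]{KH}, either $f$ is conjugate to a rotation or $\rec(f)$ is a Cantor set. The hypothesis excludes the latter, so $f$ is equicontinuous. From now on we assume that we are not in this case.

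We claim that there is a subcontinuum $G$ such that $Y/G$ is a dendrite and some $f^m$ is the identity on $G$. If $Y$ is a dendrite, let $G$ consist of a fixed point. Otherwise take $G$ from (T3), so that $f[G]=G$. There is a periodic point in $G$. This is clear if $G$ has a branching point, and it has been assumed if $G=Y$ is a simple closed curve. If $G\neq Y$, a component of $Y\setminus G$ contains a recurrent point, so an iterate maps that component onto itself and fixes its only boundary point. Consequently some $f^m$ fixes all points of a nonempty finite set containing the vertices of $G$, and maps each complementary interval of $G$ increasingly onto itself. The recurrent points of such an interval are fixed by $f^m$, and they are dense in it. This proves the claim.

Let $h$ be the homeomorphism of the dendrite $Y/G$ induced by $f^m$, and let $p$ be the fixed point corresponding to $G$. Every arc in $Y/G$ contains a recurrent point of $h$. By Lemma~\ref{lem:regular}, it is enough to show that each inner point $c\neq p$ of an arc in $Y/G$ is periodic under $h$.

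Choose a recurrent point $y$ such that $c$ is an inner point of $py$. For some $n\in\N$, the points $y$ and $h^n(y)$ lie in the same component of the complement of $c$. Then $c\in p\,h^n(y)=h^n[py]$, so $c=h^n(c')$ with $c'\in py\setminus\{p\}$. Suppose that $c'\neq c$. We find a closed set $W$ with $h^n[W]\subseteq W$ such that the inner points of $cc'$ lie outside $W$ and are sent into $W$ by $h^n$.

If $c\in pc'$, take $W=pc=h^n[pc']$. If $c'\in pc$, consider the closed sets $W_t=\{w\mid t\in pw\}$. Since $h^n[W_{c'}]=W_c\subseteq W_{c'}$, we may take $W=W_c$. In both cases no inner point of $cc'$ is recurrent, which is a contradiction. Hence $h^n(c)=c$.
\end{proof}

\begin{proposition}\label{prop:cocountable}
Let $f$ be a map of a local dendrite $Y$. Suppose that $f$ is injective on a set $D\subseteq\rec(f)$, and that $B\setminus D$ is countable for every arc $B\subseteq Y$. Then $f$ is an equicontinuous homeomorphism.
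\end{proposition}

\begin{proof}
We may assume that $Y$ is nondegenerate. The recurrent points are then dense, so $f$ is onto. By Lemma~\ref{lem:homeo}, only injectivity remains. Suppose that $f(y)=f(y')$ with $y\neq y'$, and let $B$ be an arc from $y$ to $y'$. Let $\mathcal T$ be the finite family of all nonempty unions of simple closed curves in $Y$.

\smallskip
\noindent{\bf Claim 1:} {\em If $Q=B$ or $Q$ is a simple closed curve, then $f[Q]\in\mathcal T$.}

The set $R=f[Q]$ is a nondegenerate Peano continuum. A point $z\in R$ outside the countable set $f[Q\setminus D]\cup\{f(y)\}$ has exactly one preimage $t\in Q$, and $R\setminus\{z\}=f[Q\setminus\{t\}]$ is connected; when $Q=B$, this uses $f(y)=f(y')$. Let $C$ be the union of the simple closed curves in $R$, which is a closed set. If $C\neq R$, then $R\setminus C$ contains an arc $J$, and $J$ has an inner point $z$ as above. By (T1), the ends of $J$ are joined by an arc $J'\subseteq R\setminus\{z\}$. Then $J\cup J'$ contains a simple closed curve through $z$, although $z\notin C$. So $R=C$.

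\smallskip
\noindent{\bf Claim 2:} {\em Distinct members of $\mathcal T\cup\{B\}$ have distinct images.}

If $Q,Q'$ are members and $Q\not\subseteq Q'$, then $Q\setminus Q'$ contains an arc. Hence $f[(Q\setminus Q')\cap D]$ is uncountable. It is disjoint from $f[Q'\cap D]$, and $f[Q'\setminus D]$ is countable. Thus $f[Q]\not\subseteq f[Q']$.

\smallskip
By the two claims, $T\mapsto f[T]$ is an injection of the finite set $\mathcal T$ into itself, and therefore a bijection. As $f[B]\in\mathcal T$, we get $f[B]=f[T]$ for some $T\in\mathcal T$. Claim~2 gives $B=T$, which is impossible for an arc.
\end{proof}

\subsection{From $X_\infty$ to the whole space}

Equicontinuity of $f\res X_\infty$ does not in general imply that of $f$ \cite[Example~2.9]{Sun1}. The obstruction lies in the boundary of $X_\infty$.

\begin{proposition}\label{prop:boundary}
Let $f$ be a map of a compact metric space $X$. If $f\res X_\infty$ is equicontinuous and the boundary of $X_\infty$ in $X$ is totally disconnected, then $f$ is equicontinuous.
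\end{proposition}

\begin{proof}
Let $\eta(t)=\sup\{d^*(z,z')\mid z,z'\in X_\infty,\ d(z,z')\leq t\}$, so that $\eta(t)\to0$ as $t\to0$. Given $\varepsilon>0$, put $\theta=\varepsilon+2\eta(2\varepsilon)$. We will find $m$ such that
\begin{equation}\label{eq:shadow}
\text{for each }x\in f^m[X]\text{ there is }z\in X_\infty\text{ with }d^*(x,z)\leq\theta.
\end{equation}
This suffices. Indeed, it gives $d^*(x,x')\leq2\theta+\eta(3\theta)$ whenever $x,x'\in f^m[X]$ and $d(x,x')\leq\theta$. This bound tends to $0$ with $\varepsilon$, and $f,\dots,f^m$ are uniformly continuous.

The compact sets
$$
K_N=\{x\in f^N[X]\mid f^i(x)\in\overline{X\setminus X_\infty}\text{ for }0\leq i\leq N\}
$$
decrease to a set $C$, possibly empty, that lies in the boundary of $X_\infty$ and satisfies $f[C]\subseteq C$. Call two points of $C$ equivalent if they are joined by a finite chain in $C$ whose steps have $d^*$-length $<\delta$. There are finitely many classes $C_1,\dots,C_r$, and they are closed. As $C$ is compact and totally disconnected, they have diameter $<\varepsilon$ if $\delta$ is small. Since $f$ does not increase $d^*$, it sends each $C_i$ into a single class $C_{\sigma(i)}$.

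Choose pairwise disjoint open sets $V_i\supseteq C_i$ of diameter $<\varepsilon$ such that $f[V_i]\cap V_j=\varnothing$ for $j\neq\sigma(i)$. Next choose $N$ with $K_N\subseteq\bigcup_iV_i$. Finally choose $m\geq N$ so large that for each $x\in f^m[X]$ there is $\zeta(x)\in X_\infty$ with
$$
d(f^i(x),f^i(\zeta(x)))<\varepsilon\quad\text{for }0\leq i\leq N+1.
$$
Let $x\in f^m[X]$, and let $T\leq\infty$ be the first time at which its orbit is in $X_\infty$.

\smallskip
\noindent{\bf Case 1:} $T\leq N+1$. The orbits of $x$ and $\zeta(x)$ are $\varepsilon$-close up to time $T$, when both are in $X_\infty$. So $d^*(x,\zeta(x))\leq\varepsilon+\eta(\varepsilon)$.

\smallskip
\noindent{\bf Case 2:} $T>N+1$. Then $f^n(x)\in K_N$ for $0\leq n<T-N$. Take $i$ with $x\in V_i$, and any $z\in C_i$. By induction, $f^n(x)$ and $f^n(z)$ both lie in $V_{\sigma^n(i)}$ for these $n$, so they are $\varepsilon$-close. This proves \eqref{eq:shadow} if $T=\infty$. Otherwise put $s=T-N-1$ and $z'=\zeta(f^s(x))$. Case~1 applies to $f^s(x)$, and $d(z',f^s(z))<2\varepsilon$. Hence
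$$
d^*(f^s(x),f^s(z))\leq\varepsilon+\eta(\varepsilon)+\eta(2\varepsilon)\leq\theta,
$$
and \eqref{eq:shadow} follows again.
\end{proof}

\begin{corollary}\label{cor:cr}
Let $f$ be a map of a completely regular continuum. If $f\res X_\infty$ is equicontinuous, or if one of \emph{(b)--(d)} holds, then $f$ is equicontinuous.
\end{corollary}

\begin{proof}
Each of (b) and (c) implies (d). Under (d), $f\res X_\infty$ is a pointwise periodic homeomorphism of a regular continuum, so it is equicontinuous by Lemma~\ref{lem:regular}. The boundary of $X_\infty$ is compact and has empty interior, so its components are points. Apply Proposition~\ref{prop:boundary}.
\end{proof}

\section{The Ellis remainder and differences of ultrafilters}

We first recall three facts that hold for any map $f$ of a compact metric space $X$.
\begin{enumerate}
\item[(R1)] $\omega(x,f)=\{h(x)\mid h\in E(X,f)^*\}$ for every $x$.
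\item[(R2)] If a map $\rho\colon X\longrightarrow X$ commutes with $f$, it commutes with all of $E(X,f)$.
\item[(R3)] Some $h\in E(X,f)^*$ satisfies $h[X]\subseteq\Min(f)$.
\end{enumerate}
The first two follow by taking limits. For (R3), take $h$ in a minimal set of the continuous self-map $h\mapsto f\circ h$ of the compact space $E(X,f)^*$. Evaluation at any $x$ carries that set onto a minimal set of $f$.

The next lemma is the heart of the paper. From $f^u$ it produces the iterate along the ultrafilter $-u+u$. Such difference ultrafilters are a known tool in the study of difference sets; see \cite{BZ}. We say that something holds for {\em $u$-most} $n$ if it holds on a set belonging to $u$.

\begin{lemma}\label{lem:key}
Let $f$ be a map of a local dendrite $X$, and let $g\in E(X,f)^*$ be continuous. Then there is $e\in E(X,f)^*$ that fixes all but countably many points of each arc in $g[X]$.
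\end{lemma}

\begin{proof}
Write $g=f^u$ with $u$ nonprincipal. Taking limits in $X^X$, define
$$
g_n=u\text{-}\lim_m f^{m-n}\qquad\text{and}\qquad e=u\text{-}\lim_n g_n.
$$
These functions belong to the closed set $E(X,f)^*$, and $g_n\circ f^n=g$. Thus $c\in f^n[A]$ implies $g_n(c)\in g[A]$. When $A\subseteq X$ is a continuum, $g[A]$ is closed, and so
\begin{equation}\label{eq:cover}
c\in f^n[A]\text{ for $u$-most }n\quad\Longrightarrow\quad e(c)\in g[A].
\end{equation}

Let $k$ be the number of simple closed curves in $X$, and fix an arc $B\subseteq g[X]$. We claim that, for each continuum $A\subseteq X$, the set
$$
S_A=\{c\in B\cap g[A]\mid c\notin f^n[A]\text{ for $u$-most }n\}
$$
has at most $2k+2$ points. Otherwise take $s_0<s_1<\dots<s_{2k+2}$ in $S_A$, ordered along $B$, and put $F=\{s_1,s_3,\dots,s_{2k+1}\}$. For even $j$, choose $a_j\in A$ with $g(a_j)=s_j$, and let $V_j$ be the component of $X\setminus F$ containing $s_j$. The sets $V_j$ are open. So for $u$-most $n$, the connected set $f^n[A]$ misses $F$, and $f^n(a_j)\in V_j$ for every even $j$. Hence all the $V_j$ coincide.

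For odd $j$ we may therefore join $s_{j-1}$ to $s_{j+1}$ by an arc in $X\setminus F$. Its union with the subarc of $B$ from $s_{j-1}$ to $s_{j+1}$ contains a simple closed curve that meets $F$ exactly in $s_j$. We obtain $k+1$ different simple closed curves, a contradiction. The claim is proved.

Given $l\in\N$, use (T1) and the continuity of $g$ to cover $X$ by finitely many continua $A$ with $\diam g[A]<1/l$. Let $c\in B$ lie outside the corresponding finite sets $S_A$. Then $c\in g[A]$ for some member $A$ of the cover, and $c\in f^n[A]$ for $u$-most $n$. By \eqref{eq:cover}, $d(c,e(c))<1/l$. So for each $l$, only finitely many points of $B$ are moved by $e$ a distance $\geq1/l$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $f$ be a map of a local dendrite $X$, and let $g\in E(X,f)^*$ be continuous. Then $g[X]=\Min(f)$, and $f$ restricts to an equicontinuous homeomorphism of this continuum.
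\end{theorem}

\begin{proof}
The set $Y=g[X]$ is a local dendrite, and $f[Y]\subseteq Y$ because $f$ and $g$ commute. Take $e$ from Lemma~\ref{lem:key}, and let $D=\{c\in Y\mid e(c)=c\}$. By (R1), $D\subseteq\rec(f)$. If $f(c)=f(c')$, then $e(c)=e(c')$, so $f$ is injective on $D$. By Proposition~\ref{prop:cocountable}, $f\res Y$ is an equicontinuous homeomorphism, and then $Y\subseteq\Min(f)$ by (E). Conversely, if $K$ is a minimal set, then $g[K]$ is a nonempty closed invariant subset of $K$. Hence $K=g[K]\subseteq Y$.
\end{proof}

For finite graphs we need to control the $\omega$-limit sets. The following lemma is close to known descriptions of these sets (see \cite{MS}), but it has a short direct proof.

\begin{lemma}\label{lem:graph}
Let $f$ be a map of a finite graph $X$, and suppose that $M=\Min(f)$ is a continuum. Then $M$ contains every $\omega$-limit set.
\end{lemma}

\begin{proof}
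Suppose that $L=\omega(x,f)\not\subseteq M$. Since $f[L]=L$ and $f[M]=M$, a point of $L\setminus M$ has an infinite backward orbit in $L\setminus M$. This orbit has no repetitions, because $\per(f)\subseteq M$. So $L\setminus M$ is infinite.

Apart from finitely many points, $X\setminus M$ is a finite union of open intervals contained in edges. Hence there is an arc $I\subseteq X\setminus M$ inside an edge, with three inner points $y_1<y<y_2$ in $L$. Choose small arcs $J_1,J_2\subseteq I$ that are neighbourhoods of $y_1,y_2$, so that $y$ lies in the open interval $U\subseteq I$ between them. Any connected set that meets both $U$ and $X\setminus I$ contains $J_1$ or $J_2$.

Let $J\in\{J_1,J_2\}$. There are a point $a$ of the orbit of $x$ and $m,n\in\N$ such that $a,f^m(a)\in J$ and $f^n(a)\in U$. The orbit of $a$ accumulates on the invariant set $M$, so it spends arbitrarily long stretches outside $I$. Thus $f^{n+lm}(a)\notin I$ for some $l\in\N$. The set
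$$
f^n[J]\cup f^{n+m}[J]\cup\dots\cup f^{n+lm}[J]
$$
is connected, since consecutive terms meet. It therefore contains $J_1$ or $J_2$.

So either one of the two arcs is covered by finitely many of its own images, or each is covered by finitely many images of the other. In both cases there are $K\in\{J_1,J_2,J_1\cup J_2\}$ and $N\in\N$ with
$$
K\subseteq f[K]\cup\dots\cup f^N[K].
$$
Taking successive preimages, we get points of $K$ that return to $K$ as many times as we like, with gaps at most $N$. By compactness, some point $z$ has its entire orbit in the closed set $\bigcup_{0\leq i<N}f^{-i}[K]$. This set is disjoint from $M$, yet $\omega(z,f)$ contains a minimal set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Write $M=\Min(f)$.

(1) Let $g\in E(X,f)^*$ be continuous. By Theorem~\ref{thm:range}, $M=g[X]$ is a continuum and $f\res M$ is an equicontinuous homeomorphism. By (E), $g\res M$ is a homeomorphism of $M$. So $\rho=(g\res M)^{-1}\circ g$ is a retraction onto $M$, and it commutes with $f$.

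Conversely, suppose that $M$ and $\rho$ are as in the statement. If $h\in E(X,f)^*$ and $h[X]\subseteq M$, then (R2) gives
$$
h=\rho\circ h=(h\res M)\circ\rho,
$$
which is continuous by (E). Such an $h$ exists by (R3), so (i) holds. Together with Theorem~\ref{thm:range}, this also shows that, under (i), the following are equivalent for $h\in E(X,f)^*$: $h$ is continuous; $h[X]\subseteq M$; $h[X]=M$.

(2) This follows from the last sentence and (R1).

(3) If $f$ is equicontinuous, every element of the remainder is continuous, with range $M$ by (1). Also $M=X_\infty$, by (E) applied to $X_\infty$.

Conversely, suppose that a continuous element has range $X_\infty$. By (1), $M=X_\infty$ and we have a retraction $\rho$ as above. Every neighbourhood of $M$ contains $f^n[X]$ for large $n$. Hence
$$
d(f^n(x),f^n(\rho(x)))=d(f^n(x),\rho(f^n(x)))\longrightarrow0
$$
uniformly in $x$. The family $\{f^n\circ\rho\mid n\in\N\}$ is equicontinuous, and therefore so is $f$.

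(4) Under (i), $M$ is a continuum by (1). Now (h) follows from Lemma~\ref{lem:graph} and (2). The reverse implication is trivial.
\end{proof}

The next consequence is obtained in \cite[Section~3]{AF} when there are finitely many branching points.

\begin{corollary}
On every dendrite, \emph{(i)} implies \emph{(e)}, \emph{(f)} and \emph{(g)}.
\end{corollary}

\begin{proof}
The arc between two fixed points of $f^n$ lies in the continuum $\Min(f)$, so $f^n$ maps it homeomorphically onto itself. Its points are recurrent, hence fixed by $f^n$. This gives (f), which is equivalent to (e) and to (g) on dendrites \cite[Remark~1.9(1)]{AF}.
\end{proof}

\begin{remark}
On a finite tree we recover $(\mathrm i)\Rightarrow(\mathrm a)$ without Hindman's theorem, on which the proof in \cite{AF} relies. Assume (i), and suppose that $M=\Min(f)$ differs from $X_\infty$. Let $p$ be a fixed point, and let $P\neq\varnothing$ be the finite set of endpoints of $X_\infty$ outside $M$. Each $b\in P$ has a preimage in $X_\infty\setminus M$, so $pb\subseteq f[pb']$ for some $b'\in P$. It follows that $pb\subseteq f^n[pb]$ for some $b\in P$ and $n\in\N$. Take $t\in pb$ with $f^n(t)=b$. Then $t\notin M$ and $t\neq b$. By \cite[Proposition~2.6]{AF}, the component of $X\setminus\{t\}$ containing $f^n(t)$ contains a fixed point of $f^n$. That component misses $M$, a contradiction. So $M=X_\infty$, and clause (3) applies.
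\end{remark}

\section{Counterexamples and an open problem}

\subsection{Finite graphs that are not trees}

\begin{example}\label{ex:circle}
{\em Five maps on an arbitrary finite graph $X$ containing a simple closed curve $C$.}

Fix a retraction $r\colon X\longrightarrow C$. For a homeomorphism $\theta$ of $C$, let $f=\theta\circ r$. Then $f^n=\theta^n\circ r$, $f^u=\theta^u\circ r$ and $X_\infty=C$, and every expanding arc lies in $C$. So each of (a)--(i) holds for $f$ exactly when it holds for $\theta$. In the last two rows below, $\theta$ preserves orientation. Entries that concern the empty set are left blank.

\begin{center}
\begin{tabular}{l|cccccc}
$\theta$&(a)&(b)--(d)&(e)&(f)&(g)&(h), (i)\\ \hline
irrational rotation&yes&no&yes&&&yes\\
Denjoy homeomorphism&no&no&yes&&&no\\
reflection&yes&yes&yes&no&yes&yes\\
$\fix(\theta)$ is a point&no&no&no&yes&yes&yes\\
$\fix(\theta)$ is an arc&no&no&no&yes&yes&no
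\end{tabular}
\end{center}

In the first two rows (e) holds, because $A\subseteq\theta^n[A]$ would give a periodic point in the arc $A$. In the second row $\Min(\theta)$ is a Cantor set, so (i) and (a) fail by the Main Theorem. In the last two rows, all points of the interval $C\setminus\fix(\theta)$ move towards the same end. A small arc at the other end is expanding, and $\theta$ is not equicontinuous there. Each $\theta^u$ sends this interval to the attracting end, so it is constant in the fourth row and discontinuous in the fifth.
\end{example}

\begin{corollary}\label{cor:graphs}
On a finite graph that is not a tree, the equivalences among \emph{(a)--(i)} valid for all maps are exactly $(\mathrm b)\Leftrightarrow(\mathrm c)\Leftrightarrow(\mathrm d)$ and $(\mathrm h)\Leftrightarrow(\mathrm i)$.
\end{corollary}

\begin{proof}
Clearly $(\mathrm b)\Leftrightarrow(\mathrm c)\Rightarrow(\mathrm d)$. Under (d), $f\res X_\infty$ is a pointwise periodic homeomorphism of a finite graph or a point. Some iterate fixes the vertices and maps each edge increasingly onto itself, so it is the identity. The equivalence of (h) and (i) is Theorem~\ref{main}(4). Any two columns of the table disagree in some row.
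\end{proof}

In particular, the equivalence of (a) and (b) on graphs with a branching point, mentioned in \cite[\S4.3]{AF}, needs a further hypothesis such as surjectivity.

\subsection{Peano continua that are not finite graphs}

In this subsection $X$ is a nondegenerate Peano continuum that is not a finite graph. Let $S$ be the dendrite formed by arcs $I_k=\{(k,t)\mid0\leq t\leq3\}$ of diameter $2^{-|k|}$, for $k\in\mathbb Z$, with all the points $(k,0)$ identified to a vertex $o$. Define $\tau\colon[0,3]\longrightarrow[0,3]$ by $\tau(t)=0$ on $[0,1]$, $\tau(t)=2t-2$ on $[1,2]$, and $\tau(t)=t$ on $[2,3]$.

\begin{lemma}\label{lem:star}
There are maps $\psi\colon S\longrightarrow X$ and $\varphi\colon X\longrightarrow S$ such that $\psi$ is injective on each $I_k$ and $\varphi(\psi(k,t))=(k,\tau(t))$ for all $k,t$.
\end{lemma}

\begin{proof}
By (T4), some $p\in X$ has no finite tree as a neighbourhood. We construct arcs $A_k$ from $p$ to points $q_k$, for $k\in\N$, such that $\diam A_k\to0$, each $T_k=A_1\cup\dots\cup A_k$ is a finite tree, and $q_k\notin A_j$ for $j\neq k$. Start with any arc $A_1$ from $p$. Given $T_k$, pick $q_{k+1}\notin T_k$ close to $p$. Follow a small arc from $q_{k+1}$ to $p$ until it first meets $T_k$, and continue to $p$ inside $T_k$. This gives an arc $A_{k+1}$. If $q_{k+1}$ is close enough to $p$, then $A_{k+1}$ has diameter $<1/k$ and misses $q_1,\dots,q_k$.

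Reindex the arcs by $\mathbb Z$. The set $\bigcup_{j\neq k}A_j$ is closed and misses $q_k$. Let $U_k$ be the open ball about $q_k$ whose radius is half the distance from $q_k$ to this set. These balls are pairwise disjoint. Let $\psi$ map $I_k$ homeomorphically onto $A_k$, with $\psi(o)=p$ and $\psi(k,t)\in U_k$ for $t\geq1$. By Tietze's theorem there are maps $\varphi_k\colon X\longrightarrow[0,3]$ that vanish outside $U_k$ and satisfy $\varphi_k(\psi(k,t))=\tau(t)$. Put $\varphi(x)=(k,\varphi_k(x))$ for $x\in U_k$, and $\varphi(x)=o$ elsewhere. Both $\psi$ and $\varphi$ are continuous, because the diameters of $A_k$ and $I_k$ tend to $0$.
\end{proof}

Put $p=\psi(o)$. A map $G\colon S\longrightarrow S$ fixing $o$ now gives two maps,
$$
f=\psi\circ G\circ\varphi\colon X\longrightarrow X\qquad\text{and}\qquad F=G\circ\varphi\circ\psi\colon S\longrightarrow S.
$$
They satisfy $F(k,t)=G(k,\tau(t))$, $f\circ\psi=\psi\circ F$ and $f[X]\subseteq\psi[S]$. Our first choice of $G$ is the shift used in \cite[Example~5.1]{CRU} and \cite[Example~4.2]{AF}.

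\begin{example}\label{ex:shift}
{\em A map of $X$ that satisfies \emph{(e)--(i)} and is not equicontinuous.}

Let $G(k,t)=(k+1,t)$. All orbits of $F$ converge to $o$, so all orbits of $f$ converge to the fixed point $p$. This gives (f)--(i). The points $q_k=\psi(k,3)$ satisfy $q_{-k}\to p$ and $f^k(q_{-k})=q_0\neq p$, so (a) fails.

To check (e), consider the disjoint half-open arcs $E_k=\psi[\{k\}\times(1,3]]$. Each is open in $\psi[S]$, being the trace of $\varphi^{-1}[I_k\setminus\{o\}]$. If an arc in $\psi[S]$ meets $E_k$, then its point of largest parameter in $E_k$ is one of its ends. So such an arc meets at most two of the $E_k$. Suppose now that an arc $A$ satisfies $A\subseteq f^n[A]$. Then $A\subseteq\psi[S]$, and there are $x_0,x_1,\dots\in A\setminus\{p\}$ with $f^n(x_{j+1})=x_j$. For $j\geq1$ we have $\varphi(x_j)\neq o$, so $x_j\in E_{k_j}$ for some $k_j$. Moreover $k_{j+1}=k_j-n$. Thus $A$ meets infinitely many $E_k$, a contradiction.
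\end{example}

\begin{example}\label{ex:mixed}
{\em A map of $X$ whose Ellis remainder has both continuous and discontinuous elements.}

For $k\geq1$ let $c_k=2+1/k$. Put $G(k,t)=(k+1,t)$ if $k\leq0$, and also if $k\geq1$ and $t\leq c_{k+1}$. For $k\geq1$, let $G$ map $\{k\}\times[c_{k+1},c_k]$ homeomorphically onto the arc from $(k+1,c_{k+1})$ to $(-k,c_{k+1})$, and put $G(k,t)=(-k,c_{k+1})$ for $t\geq c_k$. Since $G[I_k]\subseteq I_{k+1}\cup I_{-k}$, the function $G$ is continuous.

Call $t$ the {\em height} of $(k,t)$; height is continuous on $S\setminus\{o\}$. For each $(k,t)$, either $F(k,t)=(k+1,t)$ or $F$ strictly lowers the height. A recurrent point $(k,t)\neq o$ would have constant height along its orbit. Then $F^n(k,t)=(k+n,t)\to o$, which is absurd. So $\Min(F)=\{o\}$. It follows that every orbit of $f$ accumulates at $p$, and $\Min(f)=\{p\}$. By (R3), the constant function with value $p$ belongs to $E(X,f)^*$.

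On the other hand, for $k\geq1$ the map $F$ acts by
$$
(0,c_k)\mapsto\dots\mapsto(k,c_k)\mapsto(-k,c_{k+1})\mapsto\dots\mapsto(0,c_{k+1}).
$$
Hence $F^v(0,3)=(0,2)$ for some nonprincipal ultrafilter $v$. If $f^v$ were continuous, then
$$
G\circ\varphi\circ f^v\circ\psi=F\circ F^v
$$
would be a continuous element of $E(S,F)^*$ taking the value $(1,2)\notin\Min(F)$. This contradicts Theorem~\ref{thm:range}, so $f^v$ is discontinuous.
\end{example}

\subsection{Peano continua that are not completely regular}

The idea of an orbit drifting along a continuum of fixed points, and Case~1 below, are taken from \cite[Section~3]{MN}. Case~2 extends the construction to all Peano continua.

\begin{example}\label{ex:drift}
{\em A map that satisfies \emph{(b)} and is not equicontinuous, on any Peano continuum $X$ that is not completely regular.}

Let $K\subseteq X$ be a nondegenerate continuum with empty interior, chosen to be an arc if possible. By concatenating finer and finer chains, choose a sequence $(s_n)$ in $K$ that accumulates at every point of $K$ and satisfies $d(s_n,s_{n+1})\to0$. Let $B_n$ be the open ball of radius $2^{-n}$ about $s_n$. We first find:
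\begin{itemize}
\item a Peano continuum $D\supseteq K$ that is a retract of $X$;
\item pairwise disjoint arcs $H_n\subseteq D\cap B_n$, and sets $U_n$ open in $D$, where $U_n$ is $H_n$ with one or both ends removed;
\item retractions $r_n\colon D\longrightarrow D\setminus U_n$ with $r_n[H_n]\subseteq B_n\setminus\bigcup_{j<n}H_j$.
\end{itemize}

\noindent{\bf Case 1:} $K$ is an arc. Recursively choose an arc $H_n\subseteq B_n\setminus\bigcup_{j<n}H_j$ that meets $K$ exactly in one of its ends. This is possible by (T1), since $K$ has empty interior and the earlier arcs meet it in a finite set. Then $D=K\cup\bigcup_nH_n$ is a dendrite, hence a retract of $X$. Put $U_n=H_n\setminus K$, and let $r_n$ collapse $H_n$ to its point in $K$.

\smallskip
\noindent{\bf Case 2:} every arc in $X$ has nonempty interior. Then $K$ contains no arc. Every neighbourhood of a point $s\in K$ contains a simple closed curve. Indeed, otherwise $s$ would have a dendrite as a neighbourhood, by (T1). That dendrite would contain a nondegenerate subcontinuum of $K$, and so an arc in $K$.

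Put $D=X$. Given $H_1,\dots,H_{n-1}$ disjoint from $K$, choose a simple closed curve $C_n\subseteq B_n$ that misses them. The interior of $C_n$ in $X$ is nonempty, so it contains an arc $H_n$ disjoint from $K$. Let $U_n$ be the set of inner points of $H_n$, and let $r_n$ map $H_n$ onto $C_n\setminus U_n$, fixing the ends.

\smallskip
In both cases $R_n=r_n\circ\dots\circ r_1$ is a retraction of $D$ onto $D_n=D\setminus\bigcup_{j\leq n}U_j$. Since $r_n$ moves points by at most $2^{1-n}$, the sequence $(R_n)$ converges uniformly, and so it is equicontinuous. Choose $q_n\in U_n$. By (T1), there are maps $\gamma_n\colon H_n\longrightarrow D$ that fix the points of $H_n\setminus U_n$, send $q_n$ to $q_{n+1}$, and satisfy $\diam\gamma_n[H_n]\to0$. The maps $R_n\circ\gamma_n$ have the same three properties, and they take values in $D_n$.

Let $F\colon D\longrightarrow D$ equal $R_n\circ\gamma_n$ on each $U_n$ and the identity elsewhere. It is continuous, being the uniform limit of the maps in which only finitely many of these changes are made. By induction $F^n[D]\subseteq D_n$, so $F$ is the identity on $\bigcap_nF^n[D]$. If $r\colon X\longrightarrow D$ is a retraction, then $f=F\circ r$ is the identity on $X_\infty$. However, $f(q_n)=q_{n+1}$, so
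$$
\omega(q_1,f)=K\subseteq\fix(f).
$$
Under an equicontinuous map, an orbit that accumulates at a fixed point converges to it. Hence $f$ is not equicontinuous.
\end{example}

\begin{remark}\label{rem:MN}
It is shown in \cite{MN} that, on a completely regular continuum, every $\omega$-limit set consisting of periodic points is finite. It is asked there whether this property characterizes complete regularity among Peano continua. Example~\ref{ex:drift} shows that it does. Note also that the dendrite $D$ of Case~1 has countably many endpoints. So countability of the set of endpoints cannot replace complete regularity in Corollary~\ref{cor:cr}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{scope}]
Clause (1) follows from Theorem~\ref{main}(4) and Example~\ref{ex:mixed}. In (2), finite trees are covered by Theorem~\ref{thm:AF}, the other finite graphs by the second and fourth rows of Example~\ref{ex:circle}, and all remaining Peano continua by Example~\ref{ex:shift}. Clause (3) follows from Corollary~\ref{cor:cr} and Example~\ref{ex:drift}, since (b) implies (c), (d) and the equicontinuity of $f\res X_\infty$.
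\end{proof}

\subsection{Regular continua}

Both Lemma~\ref{lem:key} and Proposition~\ref{prop:cocountable} count simple closed curves, so their proofs do not reach spaces such as the Sierpi\'nski triangle.

\begin{problem}
Do clauses \emph{(1)--(3)} of \emph{Theorem~\ref{main}} hold on every regular continuum?
\end{problem}

\end{document}
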